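\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\RR{\mathscr{R}}
\def\bN{\overline{N}}
\def\1{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\bf A necessary and sufficient condition for the central limit theorem in a random directed slab graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study longest paths in a random directed graph on $\Z\times I$, where $I$ is a finite partially ordered set and a horizontal edge of length $k$ is present with probability $p_k$. Denisov, Foss and Konstantopoulos proved a functional central limit theorem when $\sum_n n\prod_{k\le n}(1-p_k)<\infty$. We show that longest paths regenerate whenever they grow linearly, and deduce a necessary and sufficient condition for that theorem. For $p_k\sim\beta k^{-s}$ the condition is $\sum_n n\prod_{k\le n}(1-p_k)^{k\theta^2}<\infty$, where $\theta$ is the oriented percolation probability of a single line. When $s=2$ and $1<\beta\theta^2<2$, the Brownian motions in the limit are replaced by stable processes of index $\beta\theta^2$.
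\end{abstract}

\section{Introduction}
Join each integer $x$ to each larger integer $y$ by a directed edge with probability $p_{y-x}$, independently. Put one copy of this graph on every level of $\Z\times I$, where $I$ is a finite partially ordered set, and add random edges from lower to higher levels. Let $L_n$ be the length of the longest path in $[0,n]\times I$. The main theorem of Denisov, Foss and Konstantopoulos \cite{DFK} states that
\begin{equation}\label{fclt}
\ell_n(t):=\frac{L_{[nt]}-Cnt}{\kappa\sqrt n},\quad t\ge0,\qquad\text{converges weakly to }Z,
\end{equation}
in the topology of locally uniform convergence, where $Z$ is a Brownian last passage process. For linearly ordered $I$, the variable $Z_1$ is distributed as the largest eigenvalue of a GUE matrix. Their hypothesis is the second of the conditions
\[
\textsf{[C2]}\ \ \sum_{n}(1-p_1)\cdots(1-p_n)<\infty,\qquad\quad
\textsf{[C3]}\ \ \sum_{n}n(1-p_1)\cdots(1-p_n)<\infty .
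\]
Their proof cuts each line at its skeleton, the set of vertices comparable with all others. The skeleton exists only under \textsf{[C2]}, and \textsf{[C3]} gives its spacings a finite variance.

Our aim is to decide exactly when \eqref{fclt} holds. We replace the skeleton by the set of \emph{pivots}, the vertices that lie on all longest paths of all intervals containing them. Pivots form a renewal process as soon as the growth rate $C$ is positive (Sections \ref{s:piv} and \ref{s:reg}). A long stretch without pivots is caused by an obstacle that only a long edge can cross (Section \ref{s:long}). Let $W_n$ be the smallest $\ell$ such that $[0,n]$ can be crossed on one line by edges of length at most $\ell$. Our main result, Theorem \ref{t:main}, says that \eqref{fclt} holds if and only if
\[
C>0\qquad\text{and}\qquad\sum_n\P(W_n>\epsilon n)<\infty\quad\text{for every }\epsilon>0 .
\]
No regularity of $(p_k)$ is assumed. One consequence is that \textsf{[C2]} alone suffices (Theorem \ref{t:c2}).

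In Sections \ref{s:tail} and \ref{s:perc} we evaluate the criterion. Let $\theta$ be the probability that a vertex leads to infinitely many vertices of its line. For a class of sequences that includes all power laws $p_k\sim\beta k^{-s}$, Theorem \ref{t:power} shows that \eqref{fclt} is equivalent to
\[
\textsf{[C4]}\quad\sum_{n}n\prod_{k=1}^n(1-p_k)^{k\theta^2}<\infty .
\]
Thus \eqref{fclt} always holds for $s\le1$ and never for $s>2$. For $1<s<2$ it holds if and only if $\theta>0$. For $s=2$ it holds if $\beta\theta^2>2$ and fails if $\beta\theta^2<2$, and the series decides the remaining case. By comparison, \textsf{[C3]} already fails for $s=1$, $\beta<2$. When $s=2$ and $1<\beta\theta^2<2$, we obtain a stable last passage limit (Theorem \ref{t:stable}).

Skeleton points are the posts of \cite{ABBJ}. Later work on the model has treated slabs of growing width \cite{KT} and weighted edges \cite{FMS}; see the survey \cite{FKMR}. The introduction of that survey describes moment conditions on the skeleton as necessary and sufficient for the central limit theorem. By the results above they are not necessary. Renewal points defined through optimal paths appear in Foss, Martin and Schmidt \cite{FMS}, for constant $p_k$. They also appear in Chatterjee and Dey \cite{CD}, who find a transition from Gaussian to stable limits in long-range first passage percolation. In both papers such points are produced by explicit estimates, whereas ours come from counting disjoint paths. Necessary and sufficient conditions for general cumulative processes, in terms of their cycles, are in \cite{GW}.

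The percolation problem for $p_k\sim\beta k^{-s}$ goes back to Newman and Schulman \cite{NS}, and oriented percolation at $s=2$ was established in \cite{MSV}. The role of $\beta\theta^2$ was discovered, in the unoriented model, by Aizenman and Newman \cite{AN}; see also \cite{IN}. Lemma \ref{l:lower} uses their idea. Lemmas \ref{l:upper} and \ref{l:pos} adapt the block renormalization of Duminil-Copin, Garban and Tassion \cite{DGT}.

\section{The line model}
As in \cite{DFK}, we assume throughout
\[
\textsf{[C1]}\quad p_1>0,\quad\text{and}\quad p_k<1\ \text{ for all }k .
\]
Put $J_k=-\log(1-p_k)$, $D(\ell)=\sum_{k\le\ell}J_k$ and $H(\ell)=\sum_{k\le\ell}kJ_k$.

Let $G$ be the random graph on $\Z$. An edge $(x,y)$ has tail $x$, head $y$ and length $y-x$. Intervals consist of integers. We write $G(U)$ for the restriction of $G$ to $U$, and $G_\ell$ for the subgraph of edges of length at most $\ell$. The law of $G$ is invariant under reflection, so every definition and statement has a mirror image.

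We write $x\leadsto y$ if $x=y$ or a path leads from $x$ to $y$, and put $S_x=\{y:x\leadsto y\}$. Let $\eta_x=\1(|S_x|=\infty)$, let $\xi_x$ be its mirror image, and let $\theta=\E\eta_0$. Define
\[
W_n=\inf\{\ell:\ G_\ell\text{ has a path from }(-\infty,0]\text{ to }(n,\infty)\}.
\]

We measure paths by their number of vertices. Let $N_j(U)$ be the largest number of vertices covered by $j$ disjoint, possibly empty, paths of $G(U)$. This is subadditive in $U$, so by the subadditive ergodic theorem
\[
N_j(0,n]/n\to C_j=\inf_n\E N_j(0,n]/n\quad\text{a.s.}
\]
Write $N=N_1$, $C=C_1$ and $\bN(U)=N(U)-C|U|$. Since $p_1<1$, we have $C<1$. The letters $c,c'$ denote positive constants that may change, and ``dyadic'' means a power of $2$.

\section{The pivots}\label{s:piv}
For $x\le y\le\infty$, let $R^+_{x,y}$ be the event that, for every finite $z\in[x,y]$, all longest paths of $[x,z]$ start at $x$. Equivalently, $N[x,z]=N(x,z]+1$ for these $z$. Let $R^-_{x,y}$ be the mirror image, in which all longest paths of $[z,y]$ end at $y$. Put $R_{x,y}=R^+_{x,y}\cap R^-_{x,y}$; this event implies $x\leadsto y$.

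Call $x$ a \emph{right leader} if $R^+_{x,\infty}$ occurs and a \emph{left leader} if $R^-_{-\infty,x}$ occurs. Call $x$ a \emph{pivot of} $[a,b]$ if $R^-_{a,x}\cap R^+_{x,b}$ occurs, where $a$ and $b$ may be infinite. Let $\RR$ be the set of pivots of $\Z$, and put
\[
\rho_n=\P(R^+_{0,n}),\qquad\rho=\rho_\infty,\qquad\lambda=\P(0\in\RR)=\rho^2 .
\]

\begin{lemma}\label{l:basic}
(i) If $x$ is a pivot of a finite interval $[a,b]$, then $N[a,b]=N[a,x)+1+N(x,b]$. Every longest path of $[a,b]$ passes through $x$, and its two parts are longest in $[a,x]$ and $[x,b]$.

(ii) If $x\le y\le z$, then $R_{x,y}\cap R^+_{y,z}\subset R^+_{x,z}$. Hence $R_{x,y}\cap R_{y,z}\subset R_{x,z}$.

(iii) If $R^+_{x,y-1}$ occurs and $R^+_{x,y}$ does not, then $N_2[x,y]\ge2N[x,y)$.
\end{lemma}
\begin{proof}
Joining longest paths of $[a,x]$ and $[x,b]$ gives $N[a,x)+1+N(x,b]$ vertices. No path has more, and a path avoiding $x$ has fewer. This gives (i), and (ii) follows because $y$ is a pivot of $[x,z]$.

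For (iii), take a longest path $\pi$ of $[x,y]$ that avoids $x$, and a longest path $\pi'$ of $[x,y)$. If they shared a vertex, their initial parts up to that vertex would have equal size. Exchanging these parts would give a longest path of $[x,y)$ that avoids $x$. So $\pi$ and $\pi'$ are disjoint.
\end{proof}

\begin{theorem}\label{t:piv}
We have $\lambda>0$ if and only if $C>0$.
\end{theorem}
\begin{proof}
All pivots lie on one path, so $C\ge\lambda$. Conversely, let $C>0$. Since $C_j\le\min(1,jC)$, there is a largest $j$ with $C_j=jC$. Choose $\epsilon\in(0,C/4)$ with $C_{j+1}<(j+1)C-4\epsilon$, and put $a=jC-\epsilon$. Let $E_h$ be the event that some $j$ disjoint paths of $(0,h]$ cover at least $az$ vertices of $(0,z]$ for every $z\le h$. These events decrease with $h$.

We first show that $\P(E_h)\ge\epsilon$, by the rising sun argument of F.~Riesz. Let $V$ be the union of an optimal family of $j$ paths in $(0,n]$, and put $f(z)=|V\cap(0,z]|-az$. The function $x\mapsto\min_{[x,n]}f$ rises from a nonpositive value to $f(n)$. It rises by at most $1$ per step, and only from those $x$ at which $f(x)=\min_{[x,n]}f$. So there are at least $f(n)$ such $x<n$. For each of them with $x\le n-h$, the translate of $E_h$ by $x$ occurs. Hence $n\P(E_h)+h\ge\E f(n)\ge\epsilon n$, and we let $n\to\infty$.

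There is therefore a constant $z_0$ such that, with positive probability, all the $E_h$ occur and
\[
N(0,z]\le(C+\epsilon/j)z,\qquad N_{j+1}(0,z]\le((j+1)C-4\epsilon)z\qquad\text{for all }z\ge z_0 .
\]
On this event fix $n\ge z_0$ and take the $j$ paths provided by $E_n$. For $z_0\le z\le n$, each of them has at least $(C-2\epsilon)z$ vertices in $(0,z]$. A path of $(0,z]$ avoiding all of them has at most $(C-3\epsilon)z$.

Let $\pi$ be any path of $(z_0,n]$. Let $z+1$ be its first vertex on one of the $j$ paths, say $\pi'$. If there is none, put $z=n$ and let $\pi'$ be any of them. Replacing $\pi\cap(0,z]$ by $\pi'\cap(0,z]$ gives a strictly longer path. Thus, with positive probability,
\[
N(z_0,n]<N(0,n]\qquad\text{for all }n\ge z_0 .
\]
This event is preserved when the edges $(i,i+1)$, $1\le i<z_0$, are added. As $p_1>0$, it has positive probability jointly with the presence of these edges. Every longest path of $[1,n]$ then meets $[1,z_0]$, and so starts at $1$. Hence $\rho>0$.
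\end{proof}

\section{Regenerative structure}\label{s:reg}
In this section and the next we assume $C>0$. A \emph{cycle} is the graph $G[x,y]$, translated to the origin, where $x<y$ are consecutive points of $\RR$. Its length is $\tau=y-x$ and its reward is $\chi=\bN(x,y]$, so $-C\tau<\chi\le\tau$. Let $\P^0=\P(\,\cdot\mid0\in\RR)$.

\begin{lemma}\label{l:reg}
Under $\P^0$ the cycles are i.i.d., and $\bN$ is additive over them. Moreover, $\E^0\tau=1/\lambda$, $\E^0\chi=0$ and $\P^0(\chi\ne0)>0$.
\end{lemma}
\begin{proof}
Let $R^*_{x,y}$ be the event that $R_{x,y}$ occurs but $R_{x,z}\cap R_{z,y}$ occurs for no $z\in(x,y)$. By Lemma \ref{l:basic}(ii), $x_0<\dots<x_k$ are consecutive points of $\RR$ exactly on the event
\[
R^-_{-\infty,x_0}\cap R^*_{x_0,x_1}\cap\dots\cap R^*_{x_{k-1},x_k}\cap R^+_{x_k,\infty}.
\]
These events involve disjoint sets of edges, which proves the first claim. Additivity is Lemma \ref{l:basic}(i). The two means follow from the ergodic theorem and the law of large numbers. Finally, $\P^0(\tau=1)=p_1$, and $\chi=1-C$ when $\tau=1$.
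\end{proof}

Choosing a longest path in each cycle gives a doubly infinite path through $\RR$, which we call the \emph{geodesic}. Put
\[
q_n=\P^0(\tau>n),\qquad u_n=\P^0(n\in\RR)=\P(R_{0,n}),\qquad g_n=\P(\RR\cap(0,n]=\emptyset)=\lambda\sum_{j\ge n}q_j .
\]
Thus $g_n\to0$, and $\sum g_n<\infty$ if and only if $\E^0\tau^2<\infty$.

For $m\le n$, call the half-line $(z,\infty)$ \emph{$(m,n)$-smooth} if every interval $V\subset(z,z+n]$ satisfies $|\bN(V)|\le m$, and contains a pivot of $(z,\infty)$ when $|V|\ge m$. This depends only on $G(z,\infty)$. Left half-lines are treated by reflection. Call a finite interval $U$ \emph{$d$-tame} if all intervals $V\subset U$ satisfy
\[
\bN(V)\le d,\qquad N_2(V)\le(2C-\lambda)|V|+d .
\]

\begin{lemma}\label{l:tame}
(i) A half-line fails to be $(m,n)$-smooth with probability $o(1)$ if $m\to\infty$ and $n/m$ is bounded. The probability is $O(n/m^r)$ if $\E^0\tau^r<\infty$, where $1<r\le2$.

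(ii) For fixed $\epsilon>0$ and large $n$, an interval of $n$ sites is $\epsilon n$-tame with probability at least $1-e^{-cn}$.

(iii) Let $d\ge1$, let $U$ be $d$-tame and let $\bN(U)\ge-d$. If $x$ is a pivot of $U\cap[x-9d/\lambda,x+9d/\lambda]$, then $x$ is a pivot of $U$.
\end{lemma}
\begin{proof}
(i) Outside an event of probability $O(g_{[m/8]}\,n/m)$, any $m/4$ consecutive sites of $(z,z+n]$ meet $\RR$. Then $\bN(V)$ is within $m/2+1$ of a sum of consecutive rewards. It remains to bound the first $n$ partial sums of the rewards by $m/5$. For the first claim use the strong law. For the second use Doob's inequality and the bound $\E^0|\chi_1+\dots+\chi_n|^r\le2n\E^0|\chi|^r$ of \cite{BE}.

(ii) By Lemma \ref{l:basic}(i), a path of $V$ that avoids $k$ points of $\RR\cap V$ has at most $N(V)-k$ vertices. Of two disjoint paths, at least one avoids any given point. So $N_2(V)\le2N(V)-|\RR\cap V|$, and $C_2\le2C-\lambda$. Choose $h$ with $\E N_j(0,h]\le(C_j+\epsilon/2)h$ for $j=1,2$. Cut $V$ into pieces of $h$ sites, and apply subadditivity, Hoeffding's inequality and a union bound over $V$.

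(iii) By subadditivity, $\bN(V)\ge-3d$ for all intervals $V\subset U$. If $R^+_{x,y}$ first fails at $y=x+r\in U$, then Lemma \ref{l:basic}(iii) gives $(2C-\lambda)(r+1)+d\ge2Cr-6d$. Hence $\lambda r\le9d$, which is excluded. The left side is symmetric.
\end{proof}

Let $\eta^h_x$ be the indicator that $S_x\cap[x,x+h]$ contains a right leader, and let $\hat\eta^h_x=\1(S_x\not\subset[x,x+h])$. Their mirror images are $\xi^h_x$ and $\hat\xi^h_x$. A right leader leads to all later pivots, so $\eta^h_x\le\eta_x\le\hat\eta^h_x$ a.s. In particular $\theta>0$.

\begin{lemma}\label{l:leader}
We have $\E(\hat\eta^h_0-\eta^h_0)\to0$ as $h\to\infty$. If $p_k=O(k^{-2})$ and $g_n=O(n^{-\gamma})$ for some $\gamma>0$, then this expectation is $O(h^{-c})$.
\end{lemma}
\begin{proof}
Put $y_1=1$. Let $t_i$ be the first $t$ for which $R^+_{y_i,t}$ fails, and let $y_{i+1}=\inf S_1\cap[t_i,\infty)$. These are stopping times for the filtration of $G(-\infty,t]$. Given the past at a finite $y_i$, we have $t_i=\infty$ with probability $\rho$. So the sequence $y_1<t_1\le y_2<\cdots$ has a last finite term $Y$. Either $Y\in S_1$ is a right leader, or $S_1\subset[1,Y)$. The expectation is therefore at most $\P(Y>h)$.

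Under the extra assumptions, Lemma \ref{l:basic}(ii) shows that $n<t_i-y_i<\infty$ has conditional probability $\rho_n-\rho\le g_n$. For $v\ge2$, the event $vt_i<y_{i+1}<\infty$ needs an edge from $[1,t_i)$ to $(vt_i,\infty)$, so its conditional probability is $O(1/v)$. Also $t_i\le y_i(1+t_i-y_i)$. For small $c>0$ it follows that
\[
\E[y_{i+1}^c;\,y_{i+1}<\infty]\le(1-\rho/2)\,\E[y_i^c;\,y_i<\infty],
\]
and the same bound holds with $t_i$ in place of $y_{i+1}$. Hence $\E Y^c<\infty$.
\end{proof}

\section{Long cycles and long edges}\label{s:long}
Call $x$ an \emph{$m$-pivot} if it is a pivot of $[x-2m,x+2m]$. The $m$-block $(im,(i+1)m]$ is \emph{bad} if it contains no $m$-pivot. This event depends only on the edges inside the \emph{zone} $((i-2)m,(i+3)m]$. Let $b_m\le g_m$ be its probability. Lemma \ref{l:basic}(ii) gives the following \emph{chain property}. If $x_0<\dots<x_k$ are $m$-pivots with gaps at most $2m$, then each is a pivot of $[x_0,x_k]$, and a path of $G_{2m}$ passes through all of them.

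\begin{lemma}\label{l:bm}
(i) If $\sum_{m\ \mathrm{dyadic}}mb_m<\infty$, then $\E^0\tau^2<\infty$.

(ii) If $b_m=O(m^{-\gamma})$ for dyadic $m$, where $0<\gamma<1$, then $g_n=O(n^{-\gamma})$, and for some $\epsilon>0$
\begin{equation}\label{deficit}
\P^0(\tau>n,\ \chi>-\epsilon\tau)=O(n^{-3}).
\end{equation}
\end{lemma}
\begin{proof}
Lemma \ref{l:basic}(ii) gives $\rho_m-\rho_{2m}\le b_m$. Also $u_k\le\rho_{[k/2]}^2$, so for $k\ge2$
\[
u_k-\lambda\le2\sum_{m\ \mathrm{dyadic},\ m>k/4}b_m .
\]
The renewal identity $\sum_{j\le n}q_ju_{n-j}=1$ can be written as $g_{n+1}=\sum_{j\le n}q_j(u_{n-j}-\lambda)$. Summing over $n$ proves (i). Splitting the sum at $j=n/2$ and using $q_j=O(1/j)$ proves the bound on $g_n$ in (ii).

For \eqref{deficit}, fix a dyadic $A$ with $\gamma[A/5]\ge3$, and put $\epsilon=\lambda/(9A)$. Let $n=Am$ be dyadic. Suppose that the cycle on $[0,\tau]$ has $n<\tau\le2n$ and $\chi>-\epsilon\tau$, and that $[0,2n]$ is $2\epsilon n$-tame. By Lemma \ref{l:tame}(iii), an $m$-pivot in $(0,n]$ would be a pivot of $[0,\tau]$, and hence a point of $\RR$. So all $A$ blocks in $(0,n]$ are bad. This has $\P^0$-probability at most $b_m^{[A/5]}/\lambda=O(n^{-3})$. Now use Lemma \ref{l:tame}(ii) and sum over dyadic $n$.
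\end{proof}

The next lemma reduces questions about longest paths to questions about connectivity.

\begin{lemma}\label{l:ren}
Let $\gamma>0$. For every large dyadic $A$, and all $m$ large enough depending on $A$,
\[
b_{Am}\le\tfrac12A^{-\gamma}b_m+6A\,\P(W_{3Am}>m)+e^{-cm}.
\]
\end{lemma}
\begin{proof}
Put $n=Am$ and $d=\lambda n/40$. If $(0,n]$ has no $n$-pivot, then by the chain property one of the at most $6A$ $m$-blocks in $(-2n-m,3n+m]$ is bad. Fix one of these blocks, with zone $(z,z']$, and put $U=(z-6n,z'+6n]$. Consider three events:
\begin{enumerate}
\item[(a)] $(-\infty,z]$ and $(z',\infty)$ are $(m,6n)$-smooth;
\item[(b)] $U$ is $d$-tame;
\item[(c)] $x\leadsto y$ for some $x\in(z-d/3,z]$ and $y\in(z',z'+d/3]$ such that $R^-_{x-m,x}$ and $R^+_{y,y+m}$ occur.
\end{enumerate}
Suppose all three hold. By (a) and Lemma \ref{l:basic}(ii), $x$ is a left leader and $y$ is a right leader. Hence $\bN(U)\ge-7m-2d/3\ge-d$ for large $A$. By (a), $(0,n]$ contains a pivot of one of the half-lines at distance more than $n/4$ from the zone. By Lemma \ref{l:tame}(iii) it is a pivot of $U$, and so an $n$-pivot.

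Event (a) is independent of the badness of the block and fails with probability $o(1)$. Event (b) fails with probability at most $e^{-cm}$. Outside an event of probability $\P(W_{3n}>m)$, some path of $G_m$ crosses from $(-\infty,z-n]$ to $(z'+n,\infty)$. We claim that, with $k=[d/(6m)]=[\lambda A/240]$,
\begin{equation}\label{trials}
\P(\text{the block is bad, the crossing exists, (c) fails})\le2(1-\rho)^kb_m .
\end{equation}

Let $T$ be the set of vertices that lead to $(z'+n,\infty)$ in $G_m$. If the crossing exists, $T$ meets each block $(z-(2j+1)m,z-2jm]$, $0\le j<k$. In these blocks, from right to left, take the largest $x\in T$ and test $R^-_{x-m,x}$. The choice of $x$, the earlier tests and the badness event involve only edges with tails at least $x$. The test involves only edges with smaller tails. So each test succeeds with conditional probability at least $\rho$.

Next let $S$ be the set reached in $G_m$ from \emph{all} $x\in(z-d/3,z]$ for which $R^-_{x-m,x}$ occurs. If one of the tests above succeeded, $S$ meets each block $(z'+2jm,z'+(2j+1)m]$, $0\le j<k$. In these blocks, from left to right, take the smallest $y\in S$ and test $R^+_{y,y+m}$. We estimate this second series without conditioning on the first. The choice of $y$, the earlier tests of this series and the badness event involve only edges with heads at most $y$. Again each test succeeds with conditional probability at least $\rho$, and a success gives (c).

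This proves \eqref{trials}. Sum over the blocks, with $A$ so large that $18A(1-\rho)^k\le\frac12A^{-\gamma}$.
\end{proof}

\section{Directed slab graph}
Let $(I,\preceq)$ be a finite partially ordered set with a minimum and a maximum; $|I|=1$ is allowed. Distinct vertices $(x,i)$ and $(y,j)$ of $\Z\times I$, with $x\le y$ and $i\preceq j$, are joined independently with probability $r_{y-x,i,j}$. Following \cite{DFK}, we call this a cylinder graph, and a slab graph when $I$ is linearly ordered. From now on we assume
\begin{align*}
&\textsf{[D0]}\quad r_{k,i,i}=p_k\text{ for all }i\text{ and all }k\ge1,\\
&\textsf{[D3]}\quad\text{if $j$ covers $i$, then }r_{k,i,j}>0\text{ for some }k\ge0 .
\end{align*}
The second condition is weaker than its namesake in \cite{DFK}. The levels carry independent copies of $G$, and a superscript $(i)$ refers to level $i$. Let $L_n$ be the number of edges in a longest path of $[0,n]\times I$.

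Let $\iota=(\iota_0,\dots,\iota_r)$ range over the maximal chains of $I$. For a family of functions $f=(f^{(i)})_{i\in I}$, put
\[
\Psi(f)(t)=\max_\iota\ \sup_{0=t_{-1}\le t_0\le\dots\le t_r=t}\ \sum_{j=0}^r\big(f^{(\iota_j)}(t_j)-f^{(\iota_j)}(t_{j-1})\big).
\]
The limit in \eqref{fclt} is $Z=\Psi(B)$, where the $B^{(i)}$ are independent standard Brownian motions.

The levels visited by a path lie in a maximal chain. Therefore
\begin{equation}\label{ub}
L_n\le\max_\iota\ \max_{0=t_{-1}\le t_0\le\dots\le t_r=n}\ \sum_{j=0}^rN^{(\iota_j)}[t_{j-1},t_j].
\end{equation}
With the Hoeffding bound used in Lemma \ref{l:tame}(ii), this shows that $L_n/n\to C$ a.s. So $C$ is the centering constant of \cite{DFK}.

\begin{lemma}\label{l:lb}
Let $C>0$. Fix $\iota$ and $0<s_0<\dots<s_{r-1}$. Put $t_j=[ns_j]$, $t_{-1}=0$ and $t_r=\infty$. There is a tight sequence $\zeta_n$ such that, with probability tending to one,
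\[
L_t\ge\sum_{j=0}^rN^{(\iota_j)}(t_{j-1}\wedge t,\,t_j\wedge t]-\zeta_n\qquad\text{for all integers }t\ge0 .
\]
\end{lemma}
\begin{proof}
For $j<r$, take $k$ with $r_{k,\iota_j,\iota_{j+1}}>0$. Consider the $y$ such that $y\in\RR^{(\iota_j)}$, $y+k\in\RR^{(\iota_{j+1})}$, and the edge between these two vertices is present. They form a stationary ergodic set of positive density, so the first such $y\ge t_j$ is at a tight distance from $t_j$. Change levels along these edges and follow longest paths in between. The pieces fit together because the junctions are pivots. Moving an endpoint of an interval by one site changes $N$ by at most one.
\end{proof}

\section{Central limit theorem for the directed cylinder graph}
\begin{theorem}\label{t:main}
Under \textsf{[C1]}, \textsf{[D0]} and \textsf{[D3]}, the following are equivalent.
\begin{enumerate}
\item[(a)] The convergence \eqref{fclt} holds for some $\kappa>0$.
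\item[(b)] $C>0$ and $\E^0\tau^2<\infty$.
\item[(c)] $C>0$ and $\sum_n\P(W_n>\epsilon n)<\infty$ for every $\epsilon>0$.
\end{enumerate}
In that case $\kappa^2=\lambda\E^0\chi^2$.
\end{theorem}
\begin{proof}
(b)$\Rightarrow$(c). If $W_n>\epsilon n$, the geodesic has an edge longer than $\epsilon n$ with tail at most $n$ and positive head. Then one of boundedly many fixed intervals of $[\epsilon n/4]$ sites misses $\RR$. So $\P(W_n>\epsilon n)=O(g_{[\epsilon n/4]})$, which is summable.

(c)$\Rightarrow$(b). Since $W_n$ is nondecreasing in $n$, (c) gives $\sum_{m\ \mathrm{dyadic}}m\P(W_{3Am}>m)<\infty$ for every $A$. Multiply the inequality of Lemma \ref{l:ren}, with $\gamma=1$, by $Am$ and sum over dyadic $m$. The partial sums of $\sum mb_m$ are then seen to be bounded, and Lemma \ref{l:bm}(i) applies.

(b)$\Rightarrow$(a). Fix $T$ and put $X_n^{(i)}(t)=\bN^{(i)}(0,nt]/(\kappa\sqrt n)$. The longest cycle meeting $[0,nT]$ has length $o_\P(\sqrt n)$. By Lemma \ref{l:reg}, Donsker's theorem and a random time change, $X_n\Rightarrow B$. Moreover, uniformly in $s\le t\le nT$,
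\[
\bN^{(i)}(s,t]=\bN^{(i)}(0,t]-\bN^{(i)}(0,s]+o_\P(\sqrt n).
\]
Thus \eqref{ub} gives $\ell_n\le\Psi(X_n)+o_\P(1)$ on $[0,T]$. Now apply Lemma \ref{l:lb} to the finitely many choices of $\iota$ and of $s_j\in\delta\Z\cap(0,T+|I|\delta]$. This gives
\[
\ell_n\ge\Psi(X_n)-2|I|\,\omega_n(|I|\delta)-o_\P(1)\quad\text{on }[0,T],
\]
where $\omega_n$ is the modulus of continuity of $X_n$. Let $n\to\infty$ and then $\delta\to0$, and use the continuity of $\Psi$.

(a)$\Rightarrow$(b). If $C=0$ then $\ell_n\ge0$, whereas $\P(Z_1<0)>0$. So $C>0$. On one level put
\[
M_n=\max_{0\le t\le n}\bN(0,t],\qquad M_n'=\max_{0\le s\le n}\bN(s,n],\qquad\Theta_n=M_n+M_n'+|\bN(0,n]| .
\]
Since $N(0,t]\le L_t+1$, (a) provides $K$ with $\P(M_n\ge K\sqrt n)\le\frac12$ for all $n$. Stopping when $\bN(0,t]$ first reaches $y\ge0$ and using subadditivity, we get
\[
\P(M_n\ge y+1+K\sqrt n)\le\tfrac12\P(M_n\ge y).
\]
Hence $\E M_n'=\E M_n=O(\sqrt n)$. As $\E\bN(0,n]\ge0$, we also have $\E|\bN(0,n]|\le2\E M_n$. Thus $\E\Theta_n=O(\sqrt n)$. We use this twice.

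First, $|\bN(0,t]|\le\Theta_n$ for $t\le n$, by subadditivity. So $(\chi_1+\dots+\chi_n)/\sqrt n$ is tight under $\P^0$, which forces $\E^0\chi^2<\infty$. (If $\varphi$ is the characteristic function of $\chi$, tightness bounds $n(1-|\varphi(s/\sqrt n)|^2)$ for some $s>0$, and Fatou's lemma applies.)

Second, if a longest path of $(0,n]$ misses $m$ consecutive sites, then $\Theta_n\ge Cm$. Take $n=[\delta m^2]$, with $\delta$ so small that this has probability at most $\frac12$. Otherwise the path lies in $G_m$, and it crosses each of $cm$ windows of $3Am$ sites separated by gaps of $2m$ sites. The crossing events of these windows are independent. So $(1-\P(W_{3Am}>m))^{cm}\ge\frac12$, which gives $\P(W_{3Am}>m)=O(1/m)$. Lemma \ref{l:ren} now yields $b_m=O(1/m)$ for dyadic $m$. By \eqref{deficit}, $\E^0\tau^2\le\epsilon^{-2}\E^0\chi^2+O(1)<\infty$.
\end{proof}

\begin{theorem}\label{t:c2}
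Condition \textsf{[C2]} implies \eqref{fclt}.
\end{theorem}
\begin{proof}
Under \textsf{[C2]} a vertex leads to all later vertices with probability $\rho_*=\prod_k(1-e^{-D(k)})>0$, and the skeleton has density $\rho_*^2$ \cite[Section 4]{DFK}. So $C>0$. The sequence $e^{-D(\ell)}$ is monotone and summable, so $D(\ell)\ge\log\ell$ for large $\ell$. Since $H(\ell)\ge K(D(\ell)-D(K))$ for every $K$, also $H(\ell)/\log\ell\to\infty$. We verify (c).

Let $S$ be the set reached from $(-\infty,0]$ in $G_\ell$. Write $D=D(\ell)$ and
\[
\Phi_t=\sum_{x\in S,\,x\le t}\ \sum_{t<y\le x+\ell}J_{y-x},\qquad h_t=\sum_{x\in S\cap[t-\ell,t)}J_{t-x}\in[0,D].
\]
Then $\Phi_0=H(\ell)$ and $\Phi_t-\Phi_{t-1}=D\1(t\in S)-h_t$. For $t\ge1$, given the past, $t\notin S$ has probability $e^{-h_t}$. For $0<\gamma<1$ the conditional mean of $e^{-\gamma(\Phi_t-\Phi_{t-1})}$ is therefore
\[
(1-e^{-\gamma D})e^{-(1-\gamma)h_t}+e^{-\gamma(D-h_t)}\le1+e^{-(1-\gamma)D},
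\]
by convexity in $h_t$. If $W_T>\ell$ then $\Phi_{T+\ell}=0$. Hence
\begin{equation}\label{sm}
\P(W_T>\ell)\le\exp\big(-\gamma H(\ell)+(T+\ell)e^{-(1-\gamma)D(\ell)}\big).
\end{equation}

Take $T=2j\ell$ with $j=\lceil\log^2n\rceil$. Call $t\ge0$ saturated if $(t-\ell,t]\subset S$. After a saturated time, $S$ evolves as it does after time $0$. If it gets beyond $t+T$, it meets each interval $(t+2i\ell,t+(2i+1)\ell]$, $i<j$. Its first vertex $y$ there makes $y+\ell$ saturated with conditional probability at least $\rho_*$. If $W_n>\ell$, there is a last saturated time, and it lies in $[0,n]$. So
\[
\P(W_n>\ell)\le(n+1)\big(\P(W_T>\ell)+(1-\rho_*)^j\big).
\]

Put $\ell_1=[n^{1/10}]$. If $D(\ell_1)\ge\frac14\log n$, take $\ell=\ell_1$ and $\gamma=\frac12$; the exponent in \eqref{sm} is then $-\frac12H(\ell_1)+o(1)$. Otherwise take $\ell=\lceil\sqrt n\,\rceil$ and $\gamma=1/D(\ell)$. Then $D(\ell)\ge2D(\ell_1)$, so $H(\ell)\ge\ell_1D(\ell)/2$, and the exponent is at most $-\ell_1/2+O(\log^2n)$. Thus $\P(W_n>\lceil\sqrt n\,\rceil)$ decays faster than any power of $n$.
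\end{proof}

\section{The tail of a cycle}\label{s:tail}
In this section $C>0$. When $k^2p_k\to\beta<\infty$ we write $\alpha=\beta\theta^2$, and note that $H(n)=(\beta+o(1))\log n$.

\begin{lemma}\label{l:lower}
If $k^2p_k\to\beta<\infty$, then $g_n\ge n^{1-\alpha-o(1)}$.
\end{lemma}
\begin{proof}
Call $v$ fertile if a path with $K$ vertices starts at $v$. Given $\epsilon>0$, fix $K$ so that this has probability at most $\theta+\epsilon$. For $n\le t<2n$, let $E_t$ be the event that $R_{0,t}$ occurs and no edge goes from $S_0\cap[0,t]$ to a fertile vertex of $(t,3n]$.

On $E_t$, the longest path of $[0,3n]$ starting at $0$ has between $N[0,t]$ and $N[0,t]+K-1$ vertices, and $N[0,t]>N[0,t)$. So at most $K$ of the events $E_t$ occur together. Suppose that $E_t$ occurs and $\RR$ meets $(0,n]$. Then $0$ is a right leader, so $N[0,3n]<N[0,t]+K$, and $(2n,3n]$ contains fewer than $K$ points of $\RR$. Therefore $\sum_t\P(E_t)\le K(K+1)g_{[n/K]}$.

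On the other hand, Jensen's inequality gives
\[
\P(E_t)\ge u_t\exp\Big(-(\theta+\epsilon)\sum_{0\le x\le t<v\le3n}J_{v-x}\,\P(0\leadsto x\mid R_{0,t})\Big).
\]
The shift is mixing of all orders. Hence $u_t\to\lambda$, and
\[
\P(0\leadsto x\mid R_{0,t})\le\P(\xi_x=1\mid0,t\in\RR)\le\theta+\epsilon
\]
once $x$ and $t-x$ exceed a constant. The other $x$ contribute $O(1)$, because $\sum J_k<\infty$. So $\P(E_t)\ge c\exp(-(\theta+\epsilon)^2H(3n))$.
\end{proof}

\begin{lemma}\label{l:upper}
If $0<\gamma<\theta^2\liminf k^2p_k-1$, then $b_m=O(m^{-\gamma})$ for dyadic $m$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:leader} we can choose $\beta'<\liminf k^2p_k$ and $h$ such that $a:=\beta'(\E\eta^h_0)^2>1+\gamma$. Take $A$ from Lemma \ref{l:ren}, and put $\ell=Km$ with $K$ large and dyadic.

If $W_{3A\ell}>\ell$, the chain property shows that some $m$-block in $(-m,3A\ell+m]$ is bad. Let $(z,z']$ be its zone. Suppose that $(-\infty,z]$ and $(z',\infty)$ are $(m,4A\ell)$-smooth. Then any edge $(x,y)$ with
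\[
x\le z,\qquad y>z',\qquad y-x\le\ell,\qquad\xi_x^h\eta_y^h=1
\]
extends, through the two leaders and the pivots of the half-lines, to a crossing in $G_\ell$.

Given the graphs on the zone and on the two half-lines, no such edge is present with probability at most $\exp(-\sum\beta'(y-x)^{-2}\xi^h_x\eta^h_y)$. By the ergodic theorem, as $m\to\infty$ the sum converges in probability to $a\int_5^K(t-5)t^{-2}dt\ge a\log K-c$. The half-lines are independent of the badness of the block. So for large $m$
\[
\P(W_{3A\ell}>\ell)\le cAK^{1-a}b_m ,
\]
with $c$ independent of $K$. For $f(m)=m^\gamma b_m$ and large $K$, Lemma \ref{l:ren} now gives $f(AKm)\le\frac12f(Km)+\frac14f(m)+o(1)$. Hence $f$ is bounded on the dyadic integers.
\end{proof}

\begin{theorem}\label{t:tail}
Let $C>0$, $k^2p_k\to\beta$ and $1<\alpha\le2$. Put $F(t)=\P^0(\chi\le-Ct)$. Then $F(t)e^{\theta^2H(t)}$ has a positive finite limit as $t\to\infty$. In particular, $F$ is regularly varying with index $-\alpha$. Moreover, $q_t=O(F(t))$ and $\P^0(\chi>t)=O(t^{-3})$.
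\end{theorem}
\begin{proof}
Lemmas \ref{l:bm}(ii), \ref{l:lower} and \ref{l:upper} give $g_n=n^{1-\alpha+o(1)}$. By monotonicity, $q_n=n^{-\alpha+o(1)}$. We have $F(t)\le q_t$, while \eqref{deficit} gives $q_t\le F(\epsilon t/C)+O(t^{-3})$ and $\P^0(\chi>t)=O(t^{-3})$. So $F(t)=t^{-\alpha+o(1)}$. It remains to prove that, uniformly in $t\in[x,2x]$,
\begin{equation}\label{ratio}
F(t)e^{\theta^2H(t)}=F(x)e^{\theta^2H(x)}\big(1+O(x^{-c})\big),
\end{equation}
since these errors are summable over dyadic $x$. For a small $\delta>0$, put
\[
h=[\sqrt x],\quad m=[x^{1-2\delta}],\quad\ell=x^{1-\delta},\quad t^*=x^{1+\delta},\quad n=[x^{1+2\delta}].
\]

\emph{Counting cycles by their bad blocks.} Each bad $m$-block lies inside one cycle. By the chain property, each cycle longer than $x$ contains one. Let $\mathscr A$ be the event that $(0,m]$ is bad and that its cycle satisfies $\tau\le n$ and $Ct\le-\chi\le Ct^*$. Let $Y^*$ be the number of bad blocks in that cycle. By stationarity,
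\begin{equation}\label{mt}
\E[\1_{\mathscr A}/Y^*]=\lambda m\big(F(t)-O(q_{t^*})\big).
\end{equation}

Put $Q=(-6m,7m]$. An edge is a \emph{link} if it lies in neither of the half-lines forming $\Z\setminus Q$. A link is short if its length is at most $\ell$. A longer link is \emph{direct} if it jumps over $Q$, and \emph{touching} otherwise. Let $E$ be the event that $(0,m]$ is bad and that no doubly infinite path has only short links. Let $Y\le9$ be the number of bad blocks with index $|i|\le4$. Neither $E$ nor $Y$ depends on the direct or touching links. Let $\Lambda$ be the smallest length of a direct link $(v,w)$ of $G$ with $\xi_v\eta_w=1$.

\emph{Negligible events.} Call a quantity negligible if it is $O(x^{1-\alpha-c_0})$ for some $c_0>0$ that does not depend on $\delta$, when $\delta$ is small. We have $b_m\le x^{1-\alpha+2\delta+o(1)}$. When $(0,m]$ is bad, we may assume the following, at a negligible cost in probability.
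\begin{enumerate}
\item No bad block with index $|i|\ge5$ meets $[-n,n]$.
\item Both half-lines are $(m,n)$-smooth.
\item Each link of length at most $n$ with head $w>7m$ has $\eta_w=\eta^h_w$, and the mirror statement holds.
\item The interval $[-n,n]$ is $\lambda n/40$-tame.
\end{enumerate}
Indeed, the first three events are independent of the badness of $(0,m]$. By Lemmas \ref{l:tame}(i) and \ref{l:leader}, they fail with probabilities $O(nb_m/m)$, $O(n/m^{(1+\alpha)/2})$ and $O(H(n)h^{-c})$. The last fails with exponentially small probability.

\emph{The reward is determined by $\Lambda$.} Under these assumptions, subadditivity gives $\chi\ge\bN[-n,n]-O(m)$ whenever $\tau\le n$. Suppose that a doubly infinite path leaves the left half-line at $v$ and enters the right one at $w$, with $w-v\le n/2$. Joining it to the nearby leaders gives
\[
\bN[-n,n]\ge-C(w-v)-O(m).
\]
It follows that $\mathscr A$ implies both $E$ and $\Lambda>t-c'm$.

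Conversely, suppose that $E$ occurs and there is no touching link. Then the geodesic uses a direct link, of length at least $\Lambda$. So $Q$ lies in a single cycle, and if $\tau\le n$ we have $Y^*=Y$ and $\chi\le-C\Lambda+O(m)$. If in addition $\Lambda\le t^*/2$, then Lemma \ref{l:tame}(iii) applies to $[-n,n]$. It shows that pivots of the half-lines near $\pm n/3$ are pivots of $[-n,n]$. By Lemma \ref{l:basic}(ii) they belong to $\RR$, so $\tau\le n$. Hence $\mathscr A$ occurs if $t+c'm<\Lambda\le t^*/2$.

\emph{The law of $\Lambda$.} Touching links are absent with probability $1-O(m/\ell)$, independently of $(E,Y,\Lambda)$. Let $\ell\le s\le n$. Given all edges other than the direct links, $\Lambda>s$ has probability $e^{-\Sigma_s}$, where
\[
\Sigma_s=\sum_{v\le-6m,\ w>7m,\ \ell<w-v\le s}J_{w-v}\,\xi_v\eta_w,\qquad\E\Sigma_s=\theta^2(H(s)-H(\ell))+O(m/\ell).
\]
Replacing $\xi,\eta$ by $\hat\xi^h,\hat\eta^h$ changes $\Sigma_s$ by $O(H(n)h^{-c})$ in $L^1$. The new variables are $h$-dependent, so the new sum has variance $O(H(n)h/\ell)$. Since $\Sigma_s$ is independent of the badness of $(0,m]$, replacing $e^{-\Sigma_s}$ by $e^{-\E\Sigma_s}$ on $E$ causes a negligible error.

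Finally, $H(t\pm c'm)=H(t)+O(m/x)$ and $H(t^*/2)-H(t)\ge c\delta\log x$. With $K_x=e^{\theta^2H(\ell)}\E[\1_E/Y]$, which does not depend on $t$, we obtain
\[
\E[\1_{\mathscr A}/Y^*]=K_xe^{-\theta^2H(t)}\big(1+O(x^{-c})\big)+O(x^{1-\alpha-c_0}).
\]
Compare this with \eqref{mt}, where $mF(t)=x^{1-\alpha-2\delta+o(1)}$ and $q_{t^*}=x^{-\alpha(1+\delta)+o(1)}$. For $2\delta<c_0$ we get \eqref{ratio}.
\end{proof}

\section{Connection to long-range percolation}\label{s:perc}
We now remove the assumption $C>0$ for three classes of sequences, which together contain all power laws:
\[
\textsf{[P1]}\ \liminf kp_k>0;\qquad\textsf{[P2]}\ p_k\asymp k^{-s}\text{ as }k\to\infty,\ 1<s<2;\qquad\textsf{[P3]}\ k^2p_k\to\beta<\infty .
\]
Under \textsf{[P1]} every vertex has an outgoing edge, so $\theta=1$.

\begin{lemma}\label{l:uniq}
Let $\theta>0$. Under \textsf{[P1]}, \textsf{[P2]}, or \textsf{[P3]} with $\beta>0$,
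\begin{equation}\label{uniq}
\P(\eta_0=\xi_x=1,\ 0\not\leadsto x)\to0\qquad\text{as }x\to\infty .
\end{equation}
\end{lemma}
\begin{proof}
Put $\Phi^y_t=\sum_{v\in S_y,\,v\le t}\sum_{w>t}J_{w-v}$. Given $G(-\infty,t]$, the event $S_y\subset[y,t]$ has probability $e^{-\Phi^y_t}$.

\emph{Cases \textsf{[P1]} and \textsf{[P2]}.} In the first case put $s=1$. Let $V_n=|S_0\cap[0,n)|$. On $\{\eta_0=1\}$ we have $V_n/n^{s-1}\to\infty$ a.s. This is clear for $s=1$. For $s>1$, L\'evy's zero-one law gives $\Phi^0_t\to\infty$ on this event, while $\sum_{t<n}\Phi^0_t\le cV_nn^{2-s}$.

Let $a(n)$ be the largest integer $a$ with $\P(V_n\ge a)\ge\theta/2$. For dyadic $n\ge j$, cut $[2n,4n)$ into $j$ equal intervals. Condition on $G[0,n)$, and suppose that $V_n\ge c'jn^{s-1}$ with $c'$ large. Independently for each interval, with probability at least $\frac12$ its first half receives an edge from $S_0\cap[0,n)$. The first head of such an edge leads to at least $a(n/j)$ vertices of the interval with probability at least $\theta/2$. By Chernoff's bound, for fixed $j$,
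\begin{equation}\label{growth}
\limsup_n\P\big(\eta_0=1,\ V_{4n}<\theta j\,a(n/j)/8\big)\le e^{-\theta j/32}.
\end{equation}
Given $\epsilon>0$, one large $j$ yields $a(4n)\ge(4j)^{1-\epsilon}a(n/j)$ for large $n$. Hence $a(n)\ge cn^{1-\epsilon}$. Since $j$ is arbitrary in \eqref{growth}, $\P(\eta_0=1,\,V_n<n^{1-2\epsilon})\to0$ along dyadic $n$.

Apply this at $0$, and its mirror image at $x$, with a dyadic $n\in(x/6,x/3]$. The two resulting sets fail to be joined by an edge with conditional probability at most $\exp(-cx^{2-4\epsilon-s})$. This tends to $0$ for small $\epsilon$.

\emph{Case \textsf{[P3]}.} Let $\sigma_y=\sup S_y-y+1$ and $e(r)=\E[\sqrt{\sigma_0/r};\ \sigma_0\le16r]$. The numbers $e(r)$ are summable over powers of $4$. Fix a site $t$, and say that $y$ \emph{passes} if $\sup S_y>t$. We shall follow $S_0$ towards $t$, one scale at a time.

Let $r\ge4$, $U_r=(t-2r,t-r]$ and $y\in(t-16r,t-4r]$. Try the first vertex $y_1$ of $S_y\cap U_r$. If $y_i$ does not pass, try the first vertex $y_{i+1}$ of $S_y\cap U_r$ beyond $\max S_{y_i}$. Let $y'$ be the first tried vertex that passes. We claim that
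\begin{equation}\label{descent}
\P(y\text{ passes},\ y'\text{ does not exist})\le ce(r).
\end{equation}
Whether $v$ is tried depends only on edges with tails less than $v$. So each tried vertex has a fresh cluster, and the mean number of trials is at most $1/\theta$. Outside an event of probability $4e(r)/\theta$, the failed trials therefore satisfy $\sum_i\sqrt{\sigma_{y_i}/r}\le\frac14$.

Suppose this holds and $y'$ does not exist. Then the intervals $[y_i,y_i+\sigma_{y_i})$ cover $S_y\cap U_r$, and at least $r/4$ sites $z$ in the right half of $U_r$ lie outside them. We sum $\Phi^y_z$ over these sites. The vertices to the left of $U_r$ contribute $O(r)$. An interval of $\sigma$ sites contributes at most $c\sum_{i\le\sigma}\log(1+r/i)\le2c\sqrt{r\sigma}$. The total is $O(r)$, so $\Phi^y_z\le c_1$ for some $z\in U_r$, where $c_1$ is a constant.

Let $\zeta$ be the first $z\in U_r$ with $\Phi^y_z\le c_1$, and $\zeta=\infty$ if there is none. This is a stopping time, so
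\[
\P(\zeta<\infty,\ y\text{ passes})\le\E[\Phi^y_\zeta;\ \zeta<\infty]\le e^{c_1}\E\big[\Phi^y_\zeta;\ \zeta<\infty,\ S_y\subset[y,\zeta]\big].
\]
On the last event $\sigma_y\le16r$, and $\Phi_\zeta^y\le c\sigma_y/r$ because $\zeta-y\ge2r$ and $\Phi^y_\zeta\le c_1$. This proves \eqref{descent}.

Given $y'=v$, the graph $G[v,\infty)$ has its original law conditioned on $v$ passing. So we can repeat the step from $y'$ with $r/4$ in place of $r$, each step failing with probability at most $ce(r)/\theta$. Starting from $y=0$, we get
\[
\epsilon_K:=\sup_{t\ge0}\P\big(\eta_0=1,\ S_0\cap(t-K,t]=\emptyset\big)\to0\qquad\text{as }K\to\infty .
\]

Now cut both halves of $[0,x]$ into cells of $K$ sites, numbered outwards from the midpoint. Give weight $(a+b)^{-2}$ to the pair formed by the $a$th left cell and the $b$th right cell. The total weight tends to infinity with $x$. Call a pair active if $S_0$ meets its left cell and some vertex of its right cell leads to $x$. By Markov's inequality, the probability that $\eta_0=\xi_x=1$ and less than half the weight is active is at most $4\epsilon_K$. If half the weight is active, an edge across the midpoint connects $0$ to $x$ with conditional probability tending to one. Let $x\to\infty$ and then $K\to\infty$.
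\end{proof}

\begin{lemma}\label{l:pos}
If \eqref{uniq} holds, $\theta>0$ and $\theta^2\liminf k^2p_k>1$, then $C>0$.
\end{lemma}
\begin{proof}
Choose $\beta'<\liminf k^2p_k$ and $0<\epsilon<\theta/10$ with $a:=\beta'(\theta-\epsilon)^2(1-\epsilon)^2>1$. Cut $\Z$ into cells of $w$ sites. The \emph{hub} of cell $i$, if it exists, is its first vertex that leads to at least $(\theta-\epsilon)w$ vertices of cell $i+2$ (its exits) and is reached from at least as many vertices of cell $i-2$ (its entrances).

The first vertex of a cell with $\xi\eta=1$ is at a tight distance from the start of the cell. By \eqref{uniq} and the ergodic theorem, with probability tending to one as $w\to\infty$, it is the hub and it leads to the next hub.

Fix an integer $\nu$ with $\nu(a-1)>2a$, and a large $j_0$. Put
\[
\delta_j=(j+j_0)^{-2},\quad A_j=(j+j_0)^\nu,\quad n_0=4/\delta_0,\quad n_{j+1}=A_jn_j,\quad\epsilon_j=\textstyle\sum_{i<j}\delta_i\le\epsilon .
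\]
From now on distances are measured in cells, and a path \emph{visits} a cell if it contains its hub. Call an interval of $2n_j$ cells \emph{full} if it contains a path that misses at most $\epsilon_j|V|+\delta_jn_j$ cells of every subinterval $V$. The two cells at each end always count as missed, so fullness depends only on edges inside the interval. Let $f_j$ be the probability of not being full.

Cover $(0,2n_{j+1}]$ by the intervals $U_i=((i-1)n_j,(i+1)n_j]$, $1\le i<2A_j$. The paths of two consecutive full intervals share a hub. So a run of full intervals carries one path, which misses at most $\epsilon_{j+1}|V|+3\delta_jn_j$ cells of every subinterval $V$.

Two disjoint $U_i$ fail to be full with probability at most $4A_j^2f_j^2$. Apart from this, we need only consider the case that some $U_i$ is not full and all others except perhaps $U_{i+1}$ are. We then have one path on $(0,in_j]$ and one on $((i+1)n_j,2n_{j+1}]$. Put $r=\delta_{j+1}n_{j+1}/4$. If either part has fewer than $r$ cells, the other path already makes the whole interval full.

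Otherwise consider the last $[r/2]$ hubs visited on the left and the first $[r/2]$ on the right. They lie within $r$ cells of the gap, and an edge from an exit of the former to an entrance of the latter makes the whole interval full. Such edges lie in no $U_{i'}$, so they are unexplored. Counting from the gap, the $k$th left hub and the $l$th right hub are at most $(k+l+3n_j)/(1-\epsilon)$ cells apart. So there is no such edge with probability at most
\[
\exp\Big(-a\sum_{k,l\le r/2}(k+l+3n_j)^{-2}\Big)\le c(\delta_{j+1}A_j)^{-a}.
\]
Summing over $i$, we get $f_{j+1}\le4A_j^2f_j^2+f_j/8$ for large $j_0$. Choose $w$ so that $f_0\le1/(32A_0^2)$. Since $A_{j+1}\le2A_j$, induction gives $f_j\le1/(32A_j^2)$ for all $j$. Hence $C\ge(1-\epsilon)/w$.
\end{proof}

\begin{theorem}\label{t:power}
(i) If $k^2p_k\to\infty$, then \eqref{fclt} holds if and only if $C>0$.

(ii) Under any of \textsf{[P1]}, \textsf{[P2]}, \textsf{[P3]}, the convergence \eqref{fclt} holds if and only if \textsf{[C4]} does.
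\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{l:upper}, Lemma \ref{l:bm}(i) and Theorem \ref{t:main}.

The series in \textsf{[C4]} is $\sum ne^{-\theta^2H(n)}$. Under \textsf{[P1]} or \textsf{[P2]} it converges exactly when $\theta>0$. This is equivalent to $C>0$, by Theorem \ref{t:piv} and Lemmas \ref{l:uniq} and \ref{l:pos}. So (i) applies.

Assume \textsf{[P3]}. If $\alpha\le1$, the series diverges. Also \eqref{fclt} fails, since it would give $C>0$ and $\sum g_n<\infty$, against Lemma \ref{l:lower}. If $\alpha>1$, then $C>0$ by Lemmas \ref{l:uniq} and \ref{l:pos}. For $\alpha>2$ the series converges and \eqref{fclt} follows as in (i). For $1<\alpha\le2$, Theorem \ref{t:tail} gives $q_n\asymp e^{-\theta^2H(n)}$, so \textsf{[C4]} is equivalent to $\E^0\tau^2<\infty$.
\end{proof}

\begin{theorem}\label{t:stable}
Let $k^2p_k\to\beta$ and $1<\alpha=\beta\theta^2\le2$. Let $X^{(i)}$, $i\in I$, be i.i.d.\ nondegenerate centered $\alpha$-stable L\'evy processes without positive jumps. There is a sequence $a_n$, regularly varying with index $1/\alpha$, such that the finite-dimensional distributions of $(L_{[nt]}-Cnt)/a_n$ converge to those of $\Psi(X)$.
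\end{theorem}
\begin{proof}
As above, $C>0$. By Theorem \ref{t:tail}, $\chi$ is in the domain of attraction of $X^{(i)}(1)$. Let $a_nX_n^{(i)}(t)$ be the total reward of the cycles of level $i$ contained in $[0,nt]$. For a suitable $a_n$, the stable invariance principle and a time change give $X_n\Rightarrow X$ in the $J_1$ topology. By Skorokhod's representation we may treat this convergence, and that of the countably many error terms below, as almost sure. Fix $t>0$.

For fixed $s<s'$ we have $\bN^{(i)}(ns,ns']=a_n(X_n^{(i)}(s')-X_n^{(i)}(s))+O_\P(1)$. Lemma \ref{l:lb}, applied with all rational $s_j$, shows that the lower limit of $(L_{[nt]}-Cnt)/a_n$ is at least $\Psi(X)(t)$.

For the upper limit, note that the longest cycle meeting $[0,nt]$ is $O_\P(a_n)$, because $q=O(F)$. By Lemma \ref{l:tame}(ii), uniformly over intervals $V$ inside these cycles, $\bN(V)\le o_\P(a_n)$. Write the maximizing times in \eqref{ub} as $nt_j$. After centering and scaling, the $j$th term is at most
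\[
X_n^{(\iota_j)}(t_j)-X_n^{(\iota_j)}(s_j)+o(1),\qquad\text{where }t_{j-1}\le s_j\le t_j,\quad s_j-t_{j-1}\to0 .
\]
Pass to a subsequence along which $\iota$ is constant and the $t_j$ converge, and keep the same letters for the limits. All jumps of $X$ are negative, so the upper limit is at most
\[
\sum_{j:\ t_{j-1}<t_j}\big(X^{(\iota_j)}(t_j-)-X^{(\iota_j)}(t_{j-1})\big).
\]
Almost surely no level jumps at $t$ and no two levels jump together. Whenever the level that ends at $t_j$ jumps there, move all transition times equal to $t_j$ slightly to the left. This shows that the sum is at most $\Psi(X)(t)$.
\end{proof}

\begin{remark}
Both regimes occur under \textsf{[P3]}. Fix $(p_k)_{k\ge2}$ with $\beta>1$. Run the induction of Lemma \ref{l:pos} with cells of one site, each site being its own hub, entrance and exit. Then $a=\beta'(1-\epsilon)^2$ and $f_0\le2n_0(1-p_1)$, so $C\to1$ as $p_1\to1$; compare \cite{MSV}. All vertices of the geodesic have $\xi\eta=1$, so $\theta^2\ge C$. Thus, for $p_1$ close to one, \eqref{fclt} holds if $\beta>2$. If $1<\beta<2$, the longest path grows linearly but has stable fluctuations of order $n^{1/\alpha+o(1)}$.
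\end{remark}

\begin{remark}
Theorem \ref{t:main} applies to every sequence satisfying \textsf{[C1]}, but we have not reduced it to an explicit series for arbitrary irregular sequences. We also do not identify the fluctuations under \textsf{[P3]} when $\alpha\le1$, beyond showing that \eqref{fclt} fails.
\end{remark}

\end{document}
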